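# Multiple Structural Breaks in Interactive Effects Panel Data without Rate or Rank Conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct tests and date estimators for multiple breaks in the slopes of a panel regression with interactive effects. The tests have the Bai–Perron null distributions, and the local power of tests that observe the interactive effects, when $N$ and $T$ grow at any relative rate. No rank condition on the average loadings is needed, and the factors may be weak. With Gaussian errors it suffices that the smallest eigenvalue of $F'F$ is of larger order than $1+\sqrt{T/N}$, and we prove that this order cannot be improved. With strong factors, breaks of size $v$ are dated at the optimal rate $1/(Nv^2)$, again at any relative rate of $N$ and $T$.

## 1. Introduction

Regression coefficients change with policy and institutions, and the researcher seldom knows how often or when. For a single time series, Bai and Perron (1998), "BP98" henceforth, show how to test for breaks, count them and date them. A panel contains far more information about each date. It also contains unobserved common shocks, whose effects can resemble a break.

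Several papers study breaks in panels with such interactive effects. Baltagi et al. (2016), Karavias et al. (2023) and Wang et al. (2024) focus on a single break. Li et al. (2016) estimate multiple breaks by penalized principal components, and Kaddoura and Westerlund (2023) treat random interactive effects with $T$ fixed. The closest work to ours is Ditzen, Karavias and Westerlund (2022), "DKW" henceforth, who extend the whole BP98 toolbox using the common correlated effects (CCE) approach of Pesaran (2006).

DKW's theorems rest on three restrictions. First, $T/N\to0$, which they regard as necessary because errors in the estimated factors build up over time. Second, the average loadings must have full rank, so there can be no more factors than breaking regressors. Third, the factors must be strong.

This paper removes the first two restrictions and determines how far the third can be relaxed.

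* Theorem 3.1 gives the null limits of DKW's Theorem 3.1 and Corollary 3.1(a)–(b), for new statistics, as $N,T\to\infty$ in any manner. It also shows that estimating the factors costs no local power. The factors need only exceed a threshold of order $1+\sqrt{T/N}$, subject to a noise condition that is automatic for Gaussian errors or strong factors.
* Theorem 3.2 shows that at this threshold no test can combine correct size with such power. The order of the threshold is therefore sharp for every shape of panel.
* Theorems 3.3 and 3.4 count and date the breaks under strong factors, for break sizes down to the detection boundary $(NT)^{-1/2}$. DKW consider fixed breaks only.

Several ingredients come from work on panels without breaks. Westerlund and Urbain (2015) describe the biases of CCE and principal components estimators. Defactored regressors serve as instruments in Norkutė et al. (2021), and weighted averages serve as factor proxies in Fan and Liao (2022). Estimating two nuisance components on separate samples is the double cross-fitting of Newey and Robins (2018). Chen and Freeman (2026) combine cross-fitting with projections of the covariates on estimated outcome directions, an idea close to Step 3 below. They assume that $N$ is a power of $T$, and their detectability threshold corresponds to $1+T/N$. That one side of a rectangular matrix can be learned below this level is known from Cai and Zhang (2018). Zhu (2019) and Armstrong et al. (2022) study the limits that weak factors place on inference about a constant slope.

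Section 2 gives the model and assumptions, Section 3 the results, and Section 4 concludes. Proofs are in the appendix.

## 2. Model and assumptions

### 2.1 Model

For $i=1,\dots,N$ and regimes $j=1,\dots,k^0+1$, let

$$y_{i,t}=x_{i,t}'\beta+w_{i,t}'\delta_j+f_t'\gamma_i+\varepsilon_{i,t},\qquad T_{j-1}^0<t\le T_j^0, \tag{2.1}$$

$$z_{i,t}=(x_{i,t}',w_{i,t}')'=\Gamma_i'f_t+u_{i,t}, \tag{2.2}$$

where $T_0^0=0$ and $T_{k^0+1}^0=T$. The vectors $z_{i,t}$, $w_{i,t}$ and $f_t$ have fixed dimensions $p$, $p_w$ and $m$. A subscript $w$ denotes the block corresponding to $w_{i,t}$.

Write $\delta(t)$ for the value of $\delta_j$ at date $t$, and put $\theta_t=(\beta',\delta(t)')'$. Let $\Delta_j=\delta_{j+1}-\delta_j$ and $v=\max_j\|\Delta_j\|$, with $v=0$ if there is no break. Stacking over time gives $Y_i$, $\varepsilon_i$ and $Z_i=F\Gamma_i+U_i$. Row $t$ of a matrix $A$ is $A_t'$.

Removing estimated factors creates two biases. One arises because the same estimation error enters both sides of the regression, and it matters when $T$ is large. We avoid it by cleaning the two sides with different units. The other comes from serial correlation and matters when $N$ is large. It involves only particular loading-weighted averages, which we project out.

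Divide the units at random into four groups of sizes as equal as possible. The groups take the roles $\mathcal A,\mathcal B,\mathcal C,\mathcal D$ in four cyclic rotations, so each unit is in $\mathcal D$ once. Write $\mathrm{av}_{\mathcal G}$ for an average over group $\mathcal G$, and fix an integer $r\ge m$. In each rotation proceed as follows.

**Step 1.** Split $\mathcal A$ at random into halves. Place the $Z_i$ of each half side by side to form $\mathbf Z_1$ and $\mathbf Z_2$. Let $\mathbf V$ contain the $r$ leading right singular vectors of $\mathbf Z_1'\mathbf Z_2$. Let $P$, of size $T\times q$, be an orthonormal basis for the columns of $\mathbf Z_2\mathbf V$.

**Step 2.** For $\mathcal G=\mathcal B,\mathcal C$, set
$$R_{\mathcal G}=\mathrm{av}_{\mathcal G}\,Z_jZ_j'P,\qquad \Pi_{\mathcal G}=R_{\mathcal G}(P'R_{\mathcal G}+I_q)^{-1}.$$
The instrument for $i\in\mathcal D$ is $\hat U_i=(I_T-\Pi_{\mathcal B}P')Z_i$, with rows $\hat u_{i,t}'$.

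**Step 3.** If $N\le T$, let $M=I_T-\Pi_{\mathcal C}P'$. If $N>T$, let $M$ be the orthogonal projection off the columns of $P$ and of
$$H=\mathrm{av}_{\mathcal C}\,(Y_j,Z_j)\otimes\mathrm{vec}(P'Z_j)'.$$
Set $M_i=M$ for $i\in\mathcal D$.

Pooling the rotations, define

$$\hat\Sigma=\frac1{NT}\sum_i\hat U_i'M_iZ_i,\qquad \tilde\theta=\hat\Sigma^{-1}\frac1{NT}\sum_i\hat U_i'M_iY_i,\qquad \hat e_i=M_i(Y_i-Z_i\tilde\theta),$$

$$s_t=\frac1N\sum_i\hat u_{w,i,t}\hat e_{i,t},\qquad \hat\Phi=\frac1{NT}\sum_i\hat U_{w,i}'\hat e_i\hat e_i'\hat U_{w,i}.$$

The series $s_t$ sums to zero. Breaks in $\delta(t)$ appear as shifts in its mean.

### 2.2 Assumptions

The Frobenius norm is $\|\cdot\|$ and the operator norm is $\|\cdot\|_{op}$. Positive constants are denoted by $c$ and $C$, and "w.p.a.1" means with probability approaching one. All limits are taken as $N,T\to\infty$ at an arbitrary relative rate, and parameters may depend on $(N,T)$. Factors and loadings are nonrandom. Random ones that are independent of the errors, as in DKW, are covered by conditioning. The trimming parameter $\epsilon>0$ is fixed.

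**Assumption 2.1 (Breaks).** $k^0$ is fixed, $v\le C$, and $T_j^0/T\to\lambda_j^0$ with $\lambda_j^0-\lambda_{j-1}^0>\epsilon$.

**Assumption 2.2 (Errors).** $U_1,\dots,U_N,\varepsilon_1,\dots,\varepsilon_N$ are independent and have mean zero. If $X$ is $\mathrm{vec}\,U_i$ or $\varepsilon_i$, then $\|EXX'\|_{op}\le C$ and $\mathrm{Var}(X'AX)\le C\|A\|^2$ for every matrix $A$.

**Assumption 2.3 (Factors).** Let $\nu=\lambda_{\min}(F'F)$ and $\mathbf U=(U_1,\dots,U_N)$.

1. $\nu/(1+\sqrt{T/N})\to\infty$.
2. $\|\mathbf U'\mathbf U-E\mathbf U'\mathbf U\|_{op}=o_p(N\nu)$.
3. If $k^0>0$, then $\|F\|^2\le CNT$.

**Assumption 2.4 (Loadings).** $N^{-1}\sum_i(\|\Gamma_i\|^4+\|\gamma_i\|^4)\le C$ and $\lambda_{\min}(N^{-1}\sum_i\Gamma_i\Gamma_i')\ge c$.

**Assumption 2.5 (Moments).** Let $\zeta_t=N^{-1}\sum_iu_{w,i,t}\varepsilon_{i,t}$. There are positive definite $\Sigma$ and $\Phi$ such that, for $0\le s\le s'\le1$,
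$$\frac1{NT}\sum_i\sum_{t\le sT}Eu_{i,t}u_{i,t}'\to s\Sigma,\qquad \frac NT\,\mathrm{Cov}\Big(\sum_{t\le sT}\zeta_t,\sum_{t\le s'T}\zeta_t\Big)\to s\Phi .$$

Assumption 2.2 holds if autocovariances and fourth-order cumulants are uniformly summable. It takes the place of the functional central limit theorem that DKW assume.

Assumption 2.4 asks for fourth moments of the loadings, where DKW ask for second moments. Its eigenvalue condition follows from their rank condition, since $N^{-1}\sum_i\Gamma_i\Gamma_i'\succeq\bar\Gamma\bar\Gamma'$. It also allows $m>p$ and loadings that average to zero.

Strong factors have $\nu\ge cT$. Assumption 2.3 admits much weaker ones, as well as factors of different orders of magnitude. Under the null it places no upper bound on $F$. Its second part is automatic in two cases.

* Assumption 2.2 gives $E\|\mathbf U'\mathbf U-E\mathbf U'\mathbf U\|^2\le CN^2T$. Hence the second part holds whenever $\nu/\sqrt T\to\infty$.
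* If the $U_i$ are Gaussian, then $\mathbf Ua$ is Gaussian with bounded covariance for every unit vector $a$. Bernstein's inequality for $\|\mathbf Ua\|^2$ and a union bound over a $1/4$-net bound the operator norm by $O_p(N+\sqrt{NT})$. The second part then follows from the first.

## 3. The toolbox and its asymptotic properties

### 3.1 Testing for structural breaks

Let $\mathcal T_k=\{T_1,\dots,T_k\}$ be a set of candidate dates, with $T_0=0$ and $T_{k+1}=T$. Call it permissible if every segment has length at least $\epsilon T$. With $\bar s_j$ the mean of $s_t$ over segment $j$, define

$$F(\mathcal T_k)=\frac N{kp_w}\sum_{j=1}^{k+1}(T_j-T_{j-1})\,\bar s_j'\hat\Phi^{-1}\bar s_j .$$

Let $\sup F(k)$ be its maximum over permissible sets. As in BP98, let $\mathrm{WDmax}F=\max_{k\le k_{max}}(c_{\alpha,1}/c_{\alpha,k})\sup F(k)$, where $c_{\alpha,k}$ is the critical value for $\sup F(k)$.

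For a standard $p_w$-dimensional Brownian motion $B$ and $\Lambda_k=\{\lambda_1,\dots,\lambda_k\}$, put

$$Q(\Lambda_k)=\frac1{kp_w}\Bigg[\sum_{j=1}^{k+1}\frac{\|B(\lambda_j)-B(\lambda_{j-1})\|^2}{\lambda_j-\lambda_{j-1}}-\|B(1)\|^2\Bigg],$$

with $\lambda_0=0$ and $\lambda_{k+1}=1$. Let $\sup Q(k)$ be the supremum over spacings of at least $\epsilon$. This is the process of BP98 and DKW in telescoped form, so their critical values apply.

**Theorem 3.1.** *Let Assumptions 2.1–2.5 hold and let $N,T\to\infty$ at any relative rate.*

*(a) Suppose there is no break. If $T_j/T\to\lambda_j$ with $0<\lambda_1<\dots<\lambda_k<1$, then $F(\mathcal T_k)\to_dQ(\Lambda_k)$, which is distributed as $\chi^2_{kp_w}/(kp_w)$. Moreover,*
$$\sup F(k)\to_d\sup Q(k),\qquad \mathrm{WDmax}F\to_d\max_{k\le k_{max}}\frac{c_{\alpha,1}}{c_{\alpha,k}}\sup Q(k).$$

*(b) If $\sqrt{NT}\Delta_j\to h_j$, the same limits hold with $B(s)$ replaced by*
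$$B(s)+\Phi^{-1/2}\Sigma_w\sum_jh_j\max(s-\lambda_j^0,0).$$

*(c) If $NTv^2\to\infty$, then $\sup F(1)$, $\sup F(k^0)$ and $\mathrm{WDmax}F$ diverge in probability.*

The limit in (b) is the one obtained when all factors and loadings are known and subtracted from the data.

One might hope to dispense with Assumption 2.3(1) as well. This is impossible. Let $\mathsf P_c$ be the following model, which has one regressor and no factors. The $w_{i,t}$ are i.i.d. $N(0,1)$ and the $\varepsilon_{i,t}$ are i.i.d. $N(0,1-b^2)$, where $b=c/\sqrt{NT}$. The slope changes from $-b$ to $b$ at $T/2$. By Theorem 3.1(b), the limiting power of $\sup F(1)$ against $\mathsf P_c$ tends to one as $c$ grows.

**Theorem 3.2.** *For every $c>0$ and $\tau>0$ there are an even integer $m$ and a constant $c_0>0$ with the following property. Let $N,T\to\infty$ through multiples of $m$, at any relative rate, and take any sequence of tests. Then there is a sequence of models with no break, $m$ factors and Gaussian errors, satisfying Assumptions 2.2, 2.4, 2.5 and*
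$$\nu\ge c_0\big(1+\sqrt{T/N}\big),$$
*under which the rejection probability is at least that under $\mathsf P_c$ minus $\tau+o(1)$.*

Thus a test that keeps size $\alpha$ when $\nu$ is of the order of the threshold has limiting power at most $\alpha+\tau$ against $\mathsf P_c$.

### 3.2 Breakpoint estimation

To date a break to the period, we must prevent a factor from concentrating at the break and absorbing the observations there. Call an interval of dates *anchored* if it has the form $(\tau,\tau+\ell]$ or $(\tau-\ell,\tau]$ with $\tau\in\{0,T_1^0,\dots,T_{k^0}^0\}$.

**Assumption 3.1 (Dating).**

1. $\nu\ge cT$, and $\sum_{t\in I}\|f_t\|^2\le C|I|$ for every anchored $I$.
2. $u_{i,t}$ and $\varepsilon_{i,t}$ are covariance stationary, with autocovariances dominated by one summable sequence.
3. $k^0\le k_{max}$. If $k^0>0$, then $\min_j\|\Delta_j\|\ge cv$ and $NTv^2\to\infty$.

For strictly stationary factors with finite variance, the maximal ergodic theorem gives the upper bound in the first part with $C=O_p(1)$.

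The projection in Step 3 could remove all the information in a particular period. For dating we replace it by a small correction that is computed period by period.

**Breakpoint estimation algorithm.**

1. Let $\hat m$ be the number of singular values of $(Z_1,\dots,Z_N)$ above $\sqrt{NT}/\log\min(N,T)$. Carry out Steps 1 and 2 with $r=\hat m$.
2. In each rotation, let $\theta^\circ$ be the estimator $\tilde\theta$ computed from the units in $\mathcal C$ alone. Put $\rho_i=Y_i-Z_i\theta^\circ$.
3. For each $t$, let $\Psi_t$ minimize
$$\big\|\mathrm{av}_{\mathcal C}(\rho_{j,t}-\psi'P'\rho_j)\,\mathrm{vec}(P'Z_j)\big\|\quad\text{subject to}\quad\|\psi-\Pi_{\mathcal C,t}\|\le T^{-3/4}.$$
4. Let $\hat\Sigma_w$ be the symmetrized $w$-block of $\hat\Sigma$. Using for each unit the rotation in which it belongs to $\mathcal D$, set
$$s_t^*=\hat\Sigma_w^{-1/2}\frac1N\sum_i\hat u_{w,i,t}(\rho_{i,t}-\Psi_t'P'\rho_i).$$
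5. For $k=0,\dots,k_{max}$, fit a step function with $k$ permissible breaks to $s_t^*$ by least squares, using the dynamic program of Bai and Perron (2003). Call the minimized sum of squares $SSR_k$.
6. Let $\hat k$ minimize $SSR_k+k\cdot\mathrm{pen}$, where
$$\mathrm{pen}=a/N+a^{-1/2}\big(SSR_0-\min_kSSR_k\big)$$
and $a=a_{NT}$ is a tuning sequence. Let $\hat T_1,\dots,\hat T_{\hat k}$ be the corresponding dates.

**Theorem 3.3.** *Let Assumptions 2.1–2.5 and 3.1 hold. Suppose that $a\to\infty$, $a\le\sqrt T$ and, if $k^0>0$, $a=o(NTv^2)$. Then, at any relative rate of $N$ and $T$, $\Pr(\hat k=k^0)\to1$ and*
$$Nv^2(\hat T_j-T_j^0)=O_p(1),\qquad j=1,\dots,k^0 .$$
*In particular, all dates are estimated without error w.p.a.1 if $Nv^2\to\infty$.*

Fixed $v$ gives the rate in DKW's Theorem 3.3. The role of $Nv^2$ is familiar from panels without interactive effects; see Bai (2010), Bhattacharjee et al. (2017) and Kaddoura (2026).

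The rate is optimal. With one standard normal regressor, standard normal errors and no factors, moving a break by $\ell=\lceil1/(Nv^2)\rceil$ periods gives Kullback–Leibler divergence $N\ell v^2/2\le(1+Nv^2)/2$. If $Nv^2$ is bounded, every estimator therefore errs by at least $\ell/2$, in one of the two models, with probability bounded away from zero.

**Theorem 3.4.** *Under the conditions of Theorem 3.3, if $Nv^2\to0$, then*
$$\frac{(\Delta_j'\Sigma_w\Delta_j)^2}{\Delta_j'\Phi\Delta_j}\,N(\hat T_j-T_j^0)\to_d\arg\max_{s\in\mathbb R}\{\mathbb B(s)-|s|/2\},$$
*where $\mathbb B$ is a two-sided standard Brownian motion.*

This is the distribution in Bai (1997). DKW state a limit of this form with fixed breaks. In that case the dates are exact w.p.a.1, so shrinking breaks are needed for a nondegenerate limit.

Finally, let $F(k+1|k)$ be the largest of the $k+1$ statistics $\sup F(1)$ computed separately on the estimated regimes.

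**Corollary 3.1.** *Under the conditions of Theorem 3.3, suppose that $Nv^2\to\infty$ and that $\lambda_{\min}(\sum_tf_tf_t')\ge cT$ within each regime. Then*
$$\Pr[F(k^0+1|k^0)\le x]\to\Pr[\sup Q(1)\le x]^{k^0+1}.$$

## 4. Conclusions

Bai–Perron inference in interactive effects panels requires neither a restriction on $T/N$ nor the CCE rank condition. For testing, the factor strength required is of order $1+\sqrt{T/N}$, and this order is sharp.

Some limitations remain. Like DKW, we assume that idiosyncratic errors are independent across units and that the regressors load on every factor. The dating results assume strong factors, and they give no limit distribution when $Nv^2$ tends to a positive constant. We have not studied the finite-sample cost of splitting the cross-section.

## Appendix: Proofs

### A.1 Preliminaries

We condition on the random splits. By Chebyshev's inequality and Assumption 2.4, group averages of products of two loadings differ from the full averages by $O_p(N^{-1/2})$. We may therefore assume that they differ by at most $CN^{-1/2}$. We work with one rotation until the groups are pooled. If $m=0$, terms involving $F$ are absent and $\nu=\infty$. Put

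$$\omega=1+\sqrt{T/N},\qquad\varphi=1+\frac T{N\nu},\qquad\eta=\nu^{-1/2}+\nu^{-1}\sqrt{T/N}+N^{-1/2}.$$

Assumption 2.3(1) gives $\eta\to0$ and $\varphi\le C\omega$.

For an interval $I$ of dates, $A_I$ consists of the rows of $A$ in $I$, and
$$\langle A,B\rangle_I=\max_{I'\subset I}\Big\|\sum_{t\in I'}A_tB_t'\Big\|,$$
where $I'$ ranges over subintervals. We omit $I$ when it is the whole sample. The Moore–Penrose inverse is $A^+$.

We write $X_I\lesssim b_I$ if $X_I\le K\vartheta_Ib_I$, where $K=O_p(1)$ does not depend on $I$ and some fixed positive moment of $\vartheta_I$ is bounded uniformly in $I,N,T$. This relation is preserved under sums, products and chaining. It holds if a conditional expectation of $X_I$ is at most $Cb_I$. For a single $I$ it means $X_I=O_p(b_I)$.

We use three moment inequalities.

* Assumption 2.2 gives $E\|AX\|^4\le C\|A\|^4$ for $X=\mathrm{vec}\,U_i$ or $\varepsilon_i$.
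* For independent centered $X_j$, $(E\|\sum X_j\|^4)^{1/2}\le C\sum(E\|X_j\|^4)^{1/2}$.
* Let $g\ge0$ be additive over intervals. If $E\|\sum_{t\in I'}x_t\|^4\le g(I')^2$ for all $I'\subset I$, then $E\max_{I'}\|\sum_{t\in I'}x_t\|^4\le Cg(I)^2$. If only $E\|\sum_{t\in I'}x_t\|^2\le g(I')$, then $E\max_{I'}\|\sum_{t\in I'}x_t\|^2\le C\log^2(2|I|)g(I)$. Both statements are in Móricz (1976).

Below, $L$ and $O$ have $T$ rows and boundedly many columns, and $O$ has orthonormal columns.

**Lemma A.1.** *Let $L$ and $O$ depend only on data outside group $\mathcal G$, and put*
$$X_I=\max_{I'\subset I}\Big\|\mathrm{av}_{\mathcal G}\sum_{t\in I'}u_{j,t}\otimes L_t\otimes h_j\Big\|.$$

*(a) If $h_j$ is a vector of loadings or $h_j=O'\varepsilon_j$, then $X_I\lesssim N^{-1/2}\|L_I\|$. The same holds with $u$ and $\varepsilon$ interchanged.*

*(b) If $\mathrm{av}_{\mathcal G}E\|h_j\|^2\le b^2$ given the outside data, then $X_I\lesssim b\|L_I\|$.*

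*Proof.* Condition on the outside data. In (a), the terms are independent and centered across $j$, so the average has fourth moment at most $C(\|L_{I'}\|^2/N)^2$. Apply Móricz's inequality. In (b), apply that inequality to $\sum_tu_{j,t}\otimes L_t$ for each $j$ and then use Cauchy–Schwarz. ∎

### A.2 The estimated factors and the score

Let $\Theta=P'F$ and $F_*=F\Theta^+$.

**Lemma A.2.** *W.p.a.1, $\Theta$ has rank $m$, so that $F=F_*\Theta$. Moreover,*
$$\|\Theta^+\|^2\lesssim\frac1\nu+\frac T{N\nu^2},\qquad\|F_*\|^2\lesssim\varphi,\qquad\|(I_T-PP')F\|^2=o_p(T).$$

*Proof.* Let $M_F$ project off $F$. For $k=1,2$, write
$$\mathbf Z_k=F\boldsymbol\Gamma_k+\mathbf U_k=F\tilde{\boldsymbol\Gamma}_k+M_F\mathbf U_k,\qquad\tilde{\boldsymbol\Gamma}_k=\boldsymbol\Gamma_k+(F'F)^{-1}F'\mathbf U_k .$$
Since $\|(F'F)^{-1/2}F'\mathbf U_k\|^2\lesssim N$ and $\nu\to\infty$, the $m$th singular value of $\tilde{\boldsymbol\Gamma}_k$ is at least $c\sqrt N$ w.p.a.1. We have
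$$\mathbf Z_1'\mathbf Z_2=\tilde{\boldsymbol\Gamma}_1'F'F\tilde{\boldsymbol\Gamma}_2+\mathbf U_1'M_F\mathbf U_2 .$$
The first term has rank $m\le r$. The second has operator norm at most $\|\mathbf U_1'\mathbf U_2\|_{op}+O_p(N)$, which is $o_p(N\nu)$ by Assumption 2.3(2).

Hence $\|\mathbf Z_1'\mathbf Z_2(I-\mathbf V\mathbf V')\|_{op}=o_p(N\nu)$, and so $\|\tilde{\boldsymbol\Gamma}_2(I-\mathbf V\mathbf V')\|=o_p(\sqrt N)$. It follows that $\tilde{\boldsymbol\Gamma}_2\mathbf V$ has a right inverse $A$ with $\|A\|\lesssim N^{-1/2}$.

Now $\mathbf Z_2\mathbf VA=F+\Xi$, where $\Xi=M_F\mathbf U_2\mathbf VA$ satisfies $F'\Xi=0$ and
$$\|\Xi\|^2\lesssim\|\mathbf U\|_{op}^2/N\lesssim T/N+\min(\nu,\sqrt T).$$
The columns of $F+\Xi$ lie in the span of $P$. Therefore $\|(I_T-PP')F\|\le\|\Xi\|$ and
$$\Theta'\Theta\succeq F'F(F'F+\Xi'\Xi)^{-1}F'F.$$
Inverting gives $(\Theta'\Theta)^{-1}\preceq(F'F)^{-1}+\|\Xi\|^2(F'F)^{-2}$, which yields the other two bounds. ∎

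Define $|L|_I=\|L_I\|+\langle F_*,L\rangle_I$. For $\mathcal G\in\{\mathcal B,\mathcal C\}$, and suppressing the subscript, put
$$G=F-\Pi\Theta,\qquad\xi=\mathrm{av}\,U_j\Gamma_j',\qquad W=\mathrm{av}\,U_jU_j'P,\qquad K=P'R+I_q .$$
Let $\bar W=E(W|P)$. Then
$$\|\bar W\|\le C,\qquad\|(W-\bar W)_I\|+\|\xi_I\|\lesssim\sqrt{|I|/N}. \tag{A.1}$$

**Lemma A.3.** *We have*
$$G=(F_*,W)c_1+\xi c_2,\qquad\Pi=F_*c_3+WK^{-1}+\xi\Theta'K^{-1},$$
*where $\|c_1\|\lesssim\eta$ and $\|c_2\|+\|c_3\|+\|K^{-1/2}\Theta\|\lesssim1$. If $q=m$, then $\|K^{-1}\|\lesssim\|\Theta^+\|^2$. Consequently $\|G\|+\|\Pi\|\lesssim\omega$, and if $L$ depends only on data outside $\mathcal G$,*
$$\langle G,L\rangle_I\lesssim\eta|L|_I,\qquad\langle\Pi,L\rangle_I\lesssim|L|_I. \tag{A.2}$$

*Proof.* Let $S=\mathrm{av}\,\Gamma_j\Gamma_j'$ and $\xi_0=P'\xi$, so that $\|\xi_0\|\lesssim N^{-1/2}$. Put
$$\tilde\Theta=\Theta+\xi_0S^{-1}=(I+\xi_0S^{-1}\Theta^+)\Theta,$$
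where the matrix in parentheses is $I+o_p(1)$. Expanding $R$ gives
$$R=FS\tilde\Theta'+\xi\Theta'+W,\qquad K=\tilde\Theta S\tilde\Theta'+K_0,$$
with $K_0=I+P'W-\xi_0S^{-1}\xi_0'$. Since $K_0-I$ is a Schur complement of a Gram matrix, $K_0\succeq I$. Also $\|K_0\|\lesssim1$.

From $K\succeq\tilde\Theta S\tilde\Theta'$ and $K\succeq I$ we obtain $\|K^{-1/2}\Theta\|\lesssim1$ and the claim for $q=m$. Next, $K^{-1}\tilde\Theta S\tilde\Theta'=I-K^{-1}K_0$ is $O_p(1)$. This has two consequences:
$$\|K^{-1}\tilde\Theta\|\lesssim\|\Theta^+\|,\qquad c_3:=\Theta S\tilde\Theta'K^{-1}=O_p(1).$$
The first gives $\|K^{-1}\Theta\|\lesssim\eta$. The second gives the formula for $\Pi$.

It follows that $G=F_*c_4-WK^{-1}\Theta-\xi\Theta'K^{-1}\Theta$, where $c_4=\Theta-c_3\Theta$ has columns in the range of $\Theta$. Premultiply by $P'$, and use $P'G=K^{-1}\Theta$ and $P'F_*c_4=c_4$. This gives
$$c_4=K^{-1}\Theta+P'WK^{-1}\Theta+\xi_0\Theta'K^{-1}\Theta,$$
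so $\|c_4\|\lesssim\eta$.

The norm bound follows from (A.1) and Lemma A.2. For (A.2), Lemma A.1 gives $\langle W,L\rangle_I\lesssim\|L_I\|$ and $\langle\xi,L\rangle_I\lesssim N^{-1/2}\|L_I\|$. ∎

From now on, $G$ and $\Pi$ without a subscript refer to $\mathcal B$.

Let $M=I_T-\Psi O'$ and vectors $d_1,\dots,d_T$ depend only on the data in $\mathcal A\cup\mathcal C$, with $\bar d=\max_t\|d_t\|\lesssim1$. For $\iota\in\{0,1\}$ consider
$$\rho_{i,t}=\iota(f_t'\gamma_i+\varepsilon_{i,t})+z_{i,t}'d_t .$$
This covers residuals $Y_i-Z_i\theta$, with $\iota=1$ and $d_t=\theta_t-\theta$. It also covers the columns of $Z_i$, with $\iota=0$.

Write $\rho_i=\mathsf Fg_i+\tilde\varepsilon_i$, where
$$\mathsf F=(\iota F,D_1F,\dots,D_pF),\qquad g_i=(\gamma_i',\mathrm{vec}(\Gamma_i)')',\qquad\tilde\varepsilon_{i,t}=\iota\varepsilon_{i,t}+u_{i,t}'d_t,$$
and $D_l$ is diagonal with the $l$th components of the $d_t$ as entries. Put
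$$\tilde{\mathsf F}=M\mathsf F,\qquad\mathsf L=\tilde{\mathsf F}\,\mathrm{av}_{\mathcal D}\,g_i\mathrm{vec}(\Gamma_i)'.$$

**Lemma A.4.** *We have*
$$\max_{I'\subset I}\Big\|\sum_{t\in I'}\mathrm{av}_{\mathcal D}\big[\hat u_{i,t}(M\rho_i)_t-u_{i,t}\tilde\varepsilon_{i,t}\big]\Big\|\lesssim\eta|\mathsf L|_I+N^{-1/2}|\tilde{\mathsf F}|_I+(N^{-1/2}+\bar d)\big(\|G_I\|+\|\Pi_I\|+|\Psi|_I\big), \tag{A.3}$$
$$\big(\mathrm{av}_{\mathcal D}\|\hat U_i'M\rho_i-\iota U_i'\varepsilon_i\|^2\big)^{1/2}\lesssim\bar dT+|\tilde{\mathsf F}|+|\Psi|+\omega. \tag{A.4}$$

*Proof.* Multiply out
$$\hat u_{i,t}=u_{i,t}+\Gamma_i'G_t-U_i'P\Pi_t,\qquad(M\rho_i)_t=\tilde\varepsilon_{i,t}+\tilde{\mathsf F}_t'g_i-\Psi_t'O'\tilde\varepsilon_i .$$
Besides $u_{i,t}\tilde\varepsilon_{i,t}$ there are eight products. Their contributions to (A.3) are bounded as follows.

| Product | Bound |
|---|---|
| $u_{i,t}\tilde{\mathsf F}_t'g_i$ | $N^{-1/2}\lVert\tilde{\mathsf F}_I\rVert$ |
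| $u_{i,t}\Psi_t'O'\tilde\varepsilon_i$ | $(N^{-1/2}+\bar d)\lVert\Psi_I\rVert$ |
| $\Gamma_i'G_t\tilde\varepsilon_{i,t}$ | $N^{-1/2}\lVert G_I\rVert$ |
| $U_i'P\Pi_t\tilde\varepsilon_{i,t}$ | $(N^{-1/2}+\bar d)\lVert\Pi_I\rVert$ |
| $\Gamma_i'G_t\tilde{\mathsf F}_t'g_i$ | $\langle G,\mathsf L\rangle_I$ |
| $\Gamma_i'G_t\Psi_t'O'\tilde\varepsilon_i$ | $N^{-1/2}\langle G,\Psi\rangle_I$ |
| $U_i'P\Pi_t\tilde{\mathsf F}_t'g_i$ | $N^{-1/2}\langle\Pi,\tilde{\mathsf F}\rangle_I$ |
| $U_i'P\Pi_t\Psi_t'O'\tilde\varepsilon_i$ | $(N^{-1/2}+\bar d)\langle\Pi,\Psi\rangle_I$ |

The first four follow from Lemma A.1 for group $\mathcal D$. Part (b) of that lemma is used for the terms quadratic in $U_i$, and part (a) for the rest.

In the last four, the sum over $t$ separates from the average over $i$. The fifth bound is then immediate from the definition of $\mathsf L$. In the last three, the average is centered with independent summands, except for one term quadratic in $U_i$, which is $O_p(\bar d)$. Since $\mathsf L$, $\tilde{\mathsf F}$ and $\Psi$ do not involve group $\mathcal B$, (A.2) applies and gives (A.3).

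For (A.4), use the same expansion unit by unit, with Cauchy–Schwarz and the fourth-moment bounds. The difference $U_i'\tilde\varepsilon_i-\iota U_i'\varepsilon_i$ contributes $\bar dT$. The first four products contribute $\|\tilde{\mathsf F}\|+\|\Psi\|+\|G\|+\|\Pi\|$. By (A.2), the last four contribute $|\tilde{\mathsf F}|+|\Psi|$. ∎

### A.3 Proof of Theorem 3.1

Put $\kappa=\sqrt{T/N}+vT$. Take $\rho_i=Y_i-Z_i\theta_1$, so that $\bar d\le Cv$. We first show that the matrix $M$ of Step 3 satisfies
$$|\Psi|\lesssim\omega,\qquad|MF|=o_p(\sqrt T),\qquad|\tilde{\mathsf F}|=o_p(\sqrt N\kappa),\qquad|\mathsf L|\lesssim\kappa. \tag{A.5}$$

*Case $N\le T$.* Here $\Psi=\Pi_{\mathcal C}$, $O=P$ and $MF=G_{\mathcal C}$. Apply (A.2) to group $\mathcal C$ with $L=F_*$. Since $|F_*|\lesssim\varphi\le C\omega$, this gives
$$|\Psi|+|MF|\lesssim\omega\le2\sqrt{T/N}.$$
By Assumption 2.3(3),
$$|MD_lF|\le|D_lF|+|\Psi|\,\|P'D_lF\|\lesssim\omega v\|F\|\lesssim vT.$$
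Thus $|\tilde{\mathsf F}|+|\mathsf L|\lesssim\kappa$, and (A.5) follows.

*Case $N>T$.* Here $\Psi=O$ and $\|F_*\|\lesssim1$, so $|\cdot|\lesssim\|\cdot\|$. Lemma A.2 gives $\|MF\|=o_p(\sqrt T)$. Also $\|MD_lF\|\lesssim v\sqrt{NT}$. It remains to bound $\mathsf L$.

Let $\hat\Gamma_j=\Theta^+P'Z_j=\Gamma_j+\Theta^+P'U_j$. The columns of $\mathrm{av}_{\mathcal C}\,\rho_j\mathrm{vec}(\hat\Gamma_j)'$ are linear combinations of those of $H$, so $M$ annihilates them. Hence
$$\tilde{\mathsf F}\,\mathrm{av}_{\mathcal C}\,g_j\mathrm{vec}(\hat\Gamma_j)'=-M\,\mathrm{av}_{\mathcal C}\,\tilde\varepsilon_j\mathrm{vec}(\hat\Gamma_j)'.$$
The average on the left differs from that in the definition of $\mathsf L$ by $O_p(N^{-1/2})$. On the right, the part involving $\varepsilon_j$ is $O_p(\sqrt{T/N})$, because $\varepsilon_j$ is independent of the regressors. The other part is $O_p(v\sqrt T)$ by Cauchy–Schwarz. Therefore $\|\mathsf L\|\lesssim N^{-1/2}\|\tilde{\mathsf F}\|+\kappa\lesssim\kappa$, which proves (A.5).

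*Expansion of the score.* By (A.5), the right side of (A.3) is $o_p(\kappa)$. If $\rho_i$ is instead a column of $Z_i$, then $|\mathsf L|+|\tilde{\mathsf F}|\lesssim|MF|$, and the right side is $o_p(T)$. Moreover,
$$\sum_tE\Big\|\frac1N\sum_i(u_{i,t}u_{i,t}'-Eu_{i,t}u_{i,t}')\Big\|\le\frac{CT}{\sqrt N}.$$
The first convergence in Assumption 2.5 is uniform in $s$, since the summands are bounded. Pooling the rotations, we obtain, uniformly in $n\le T$,
$$\frac1N\sum_i\sum_{t\le n}\hat u_{i,t}(M_iZ_i)_t'=n\Sigma+o_p(T),$$
$$\frac1N\sum_i\sum_{t\le n}\hat u_{i,t}(M_i\rho_i)_t=\sum_{t\le n}\Big[\frac1N\sum_iu_{i,t}\varepsilon_{i,t}+\Sigma(\theta_t-\theta_1)\Big]+o_p(\kappa).$$
In particular,
$$\hat\Sigma\to_p\Sigma,\qquad\|\tilde\theta-\theta_1\|\lesssim\kappa/T. \tag{A.6}$$

Let $s_t^0=\zeta_t+\Sigma_w\delta(t)$, with sample mean $\bar s^0$. The two expansions show that the partial sums of $s_t-s_t^0$ are linear in $n$, up to $o_p(\kappa)$. Since $\sum_ts_t=0$,
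$$\max_n\Big\|\sum_{t\le n}\big[s_t-(s_t^0-\bar s^0)\big]\Big\|=o_p(\kappa). \tag{A.7}$$

*The variance estimator.* Apply (A.4) to $\rho_i$ and to the columns of $Z_i$, and use (A.5) and (A.6). This gives
$$N^{-1}\sum_i\|\hat U_i'\hat e_i-U_i'\varepsilon_i\|^2=o_p(N\kappa^2).$$
Independence of $U_i$ and $\varepsilon_i$ gives $E\|\sum_{t\in I}u_{i,t}\varepsilon_{i,t}\|^4\le C|I|^2$. By Chebyshev's inequality, $(NT)^{-1}\sum_iU_{w,i}'\varepsilon_i\varepsilon_i'U_{w,i}\to_p\Phi$. Hence
$$\hat\Phi=\Phi+o_p(1+NTv^2). \tag{A.8}$$

*Conclusion.* The same fourth-moment bound gives Lyapunov's condition across $i$. It also gives $E\|\sum_{t\in I}\zeta_t\|^4\le C(|I|/N)^2$, and hence tightness. With Assumption 2.5, we obtain the weak convergence
$$\sqrt{N/T}\sum_{t\le sT}\zeta_t\Rightarrow\Phi^{1/2}B(s).$$
Parts (a) and (b) follow from (A.7), (A.8) and the continuous mapping theorem.

For (c), the partial sum of $\delta(t)$ minus its sample mean has norm at least $cvT$ at one of the true dates. By (A.7), the same holds w.p.a.1 for the partial sum of $s_t$. Thus $\sup F(1)$ and $\sup F(k^0)$ are at least $cNTv^2/\|\hat\Phi\|$, which diverges by (A.8). ∎

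### A.4 Proof of Theorem 3.2

We use the second-moment method, as is common for spiked covariance models (see Onatski et al., 2013). Divide the panel into $m$ blocks, each contained in one half of the sample period. Let $\sigma_k=\pm1$ be the sign of the slope under $\mathsf P_c$ on block $k$. Give each block an independent, uniformly random sign vector $\chi_k\in\{\pm1\}^\ell$. The null models have slope zero and are constructed as follows.

*If $T\le N$,* the blocks are consecutive stretches of $\ell=T/m$ periods. Column $k$ of $F$ equals $\chi_k/\sqrt{2\ell}$ on block $k$ and zero elsewhere, so $\nu=1/2$. Draw $\Gamma_i\sim N(0,I_m)$ and set $\gamma_{i,k}=2\sigma_kb\ell\,\Gamma_{i,k}$. Let
$$U_i\sim N(0,I_T-FF'),\qquad\varepsilon_i\sim N\big(0,I_T-\mathrm{Var}(F\gamma_i)\big).$$
This is possible for large $m$, because $\|\mathrm{Var}(F\gamma_i)\|_{op}=2b^2\ell^2\le2c^2/m^2$. Each block contains $n=N$ independent observation vectors, one per unit.

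*If $T>N$,* a block is one of $m/2$ sets of $\ell=2N/m$ units, observed during one half of the sample period. Factor $k$ is i.i.d. $N(0,2b/m)$ during that half and zero otherwise. Its loadings are $\sqrt{m/2}\,\chi_k$ on those units and zero otherwise, and $\gamma_{i,k}=\sigma_k\Gamma_{i,k}$. All errors are i.i.d. $N(0,1-b)$. Then $\nu=(c/m)\sqrt{T/N}\,(1+o_p(1))$. Each block contains $n=T/2$ independent observation vectors, one per period.

In both cases the realized factors and loadings satisfy the conditions of the theorem w.p.a.1, with $\Sigma=\Phi=1$. Also $nb^2\ell=c^2/m$ and $b\ell\le2c/m$.

Integrate out the Gaussian loadings or factors. Given the signs, the blocks are independent. Each observation vector on $(w,y)$ in a block is centered Gaussian with covariance
$$\begin{pmatrix}1&\sigma b\\ \sigma b&1\end{pmatrix}\otimes I_\ell+b\begin{pmatrix}\iota&\sigma\\ \sigma&\iota\end{pmatrix}\otimes(\chi\chi'-I_\ell),$$
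where $\iota=0$ in the first case and $\iota=1$ in the second. The first term is the covariance under $\mathsf P_c$. After whitening by it, the covariance is $I+X_\chi$, where
$$X_\chi=bA\otimes(\chi\chi'-I_\ell)$$
and $A$ is a bounded symmetric $2\times2$ matrix. For large $m$, $\|X_\chi\|_{op}\le1/2$.

Let $\tilde\chi$ be an independent copy of $\chi$. A Gaussian integral shows that the second moment under $\mathsf P_c$ of the block's mixture likelihood ratio is
$$E\det(I-X_\chi X_{\tilde\chi})^{-n/2}.$$
With $S=(\chi'\tilde\chi)^2/\ell$, direct multiplication gives
$$\mathrm{tr}(X_\chi X_{\tilde\chi})=b^2\ell\,\mathrm{tr}(A^2)(S-1),\qquad\|X_\chi X_{\tilde\chi}\|^2\le Cb^4\ell^3(S+1).$$
We use $-\log\det(I-X)\le\mathrm{tr}X+\|X\|^2$, valid for $\|X\|_{op}\le1/2$. It bounds the second moment by
$$E\exp\{\mu_1(S-1)+\mu_2(S+1)\},\qquad0\le\mu_1\le Cc^2/m,\quad0\le\mu_2\le Cc^4/m^3 .$$
Since $\chi'\tilde\chi/\sqrt\ell$ is sub-Gaussian, $Ee^{\mu S}\le(1-2\mu)^{-1/2}\le e^{\mu+2\mu^2}$ for $0\le\mu\le1/4$. The bound is therefore at most $\exp\{2\mu_2+2(\mu_1+\mu_2)^2\}\le\exp(C_c/m^2)$, where $C_c$ depends only on $c$.

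The product over the $m$ blocks is at most $\exp(C_c/m)$. For large $m$, the null mixture is thus within total variation distance $\tau$ of $\mathsf P_c$. Some realization of the factors and loadings that satisfies the stated conditions has rejection probability at least that of the mixture minus $o(1)$. ∎

### A.5 Proofs of Theorems 3.3 and 3.4 and Corollary 3.1

We have $\|\mathbf U\|_{op}^2\lesssim T+N\sqrt T$, while the $m$th singular value of $(F\Gamma_1,\dots,F\Gamma_N)$ is at least $c\sqrt{NT}$. Hence $\hat m=m$ w.p.a.1, and we may take $r=q=m$.

Put $d_t=\theta_t-\theta^\circ$ and $\varrho=T^{-1/4}+N^{-1/2}$. The random subsample $\mathcal C$ inherits the assumptions, so (A.6) gives $\bar d\lesssim v+(NT)^{-1/2}$. All intervals $I$ below are anchored.

*Step 1: the constrained correction.* Under Assumption 3.1,
$$\|\Theta\|\lesssim\sqrt T,\qquad\|\Theta^{-1}\|\lesssim T^{-1/2},\qquad\|K^{-1}\|\lesssim1/T,\qquad\|(F_*)_I\|\lesssim\sqrt{|I|/T}.$$
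Also $\eta\le C(T^{-1/2}+N^{-1/2})$ and $|L|_I\lesssim\|L_I\|$. For both $\mathcal B$ and $\mathcal C$, Lemma A.3 and (A.1) give
$$\|\Pi_I\|\lesssim\sqrt{|I|/T},\qquad\|G_I\|\lesssim\varrho\sqrt{|I|}.$$
Call a matrix $\Psi^1$ feasible if all its rows satisfy the constraint in the algorithm, and put $M^1=I_T-\Psi^1P'$. Every feasible matrix satisfies
$$\|\Psi^1_I\|\lesssim\sqrt{|I|/T},\qquad\|(M^1F)_I\|\lesssim\varrho\sqrt{|I|},\qquad\|(M^1D_lF)_I\|\lesssim\bar d\sqrt{|I|}. \tag{A.9}$$

For group $\mathcal C$, split $c_1$ in Lemma A.3 into a part $c_1^a$ of order $T^{-1/2}$ and a part of order $N^{-1/2}$. Let
$$\Psi^0=\Pi_{\mathcal C}+(F_*,\bar W)c_1^a\Theta^{-1},\qquad M^0=I_T-\Psi^0P'.$$
Since $\|\Psi^0-\Pi_{\mathcal C}\|\lesssim1/T$, this matrix is feasible w.p.a.1. By (A.1), $\|(M^0F)_I\|\lesssim\sqrt{|I|/N}$.

With $\hat\Gamma_j$ as in Section A.3, write
$$\mathrm{av}_{\mathcal C}\,\rho_j\mathrm{vec}(\hat\Gamma_j)'=F\mathsf C+\mathsf N,$$
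where
$$\mathsf C=\mathrm{av}_{\mathcal C}\,\gamma_j\mathrm{vec}(\hat\Gamma_j)',\qquad\mathsf N_t=\mathrm{av}_{\mathcal C}(\varepsilon_{j,t}+z_{j,t}'d_t)\mathrm{vec}(\hat\Gamma_j).$$
Independence of $\varepsilon_j$ from the regressors, and Cauchy–Schwarz for the part involving $d_t$, give $\|\mathsf N_I\|\lesssim(N^{-1/2}+\bar d)\sqrt{|I|}$. The second argument is pathwise, so $\theta^\circ$ may depend on $\mathcal C$. By (A.9), $M^1\mathsf N$ obeys the same bound.

Row $t$ of $M^1(F\mathsf C+\mathsf N)$ is the vector minimized in the algorithm, multiplied by $I_p\otimes\Theta^{-1}$. This matrix has condition number $O_p(1)$. Comparing the minimizer $\Psi$ with $\Psi^0$ row by row therefore gives, for $M=I_T-\Psi P'$,
$$\|(MF\mathsf C)_I\|\lesssim(N^{-1/2}+\bar d)\sqrt{|I|}.$$
Since $\mathsf C=\mathrm{av}_{\mathcal D}\,\gamma_i\mathrm{vec}(\Gamma_i)'+O_p(N^{-1/2})$, (A.9) shows that $\|\mathsf L_I\|$ obeys this bound too. Also $\|\tilde{\mathsf F}_I\|\lesssim(\varrho+\bar d)\sqrt{|I|}$. The right side of (A.3) is consequently $\lesssim\varrho(N^{-1/2}+v)\sqrt{|I|}$.

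*Step 2: reduction to a mean-shift problem.* By Assumption 2.2 and Móricz's second inequality, the maximal partial sum over $I$ of $\mathrm{av}_{\mathcal D}(u_{i,t}u_{i,t}'-Eu_{i,t}u_{i,t}')d_t$ is $\lesssim\bar d\sqrt{|I|/N}\log(2|I|)$. By stationarity, $Eu_{i,t}u_{i,t}'$ does not depend on $t$. Pooling the rotations gives
$$s_t^*=\mu_t+n_t,\qquad n_t=\hat\Sigma_w^{-1/2}(\zeta_t+\mathrm{rem}_t).$$
Here $\mu_t$ is a random step function whose jumps occur at the true dates and equal $\Sigma_w^{1/2}\Delta_j+o_p(v)$. The noise satisfies
$$\max_{I'\subset I}\Big\|\sum_{t\in I'}\zeta_t\Big\|\lesssim\sqrt{|I|/N},\qquad\max_{I'\subset I}\Big\|\sum_{t\in I'}\mathrm{rem}_t\Big\|\lesssim\varrho\sqrt{|I|}\,\big(N^{-1/2}+v\log(2|I|)\big). \tag{A.10}$$

*Step 3: the number of breaks.* Let $\bar n$ be the largest norm of a sum of $n_t$ over an interval. Then $\bar n\lesssim\sqrt{T/N}+v\sqrt T\log T$. Let $\mathrm{dist}(\mathcal T)$ be the residual sum of squares from fitting a partition $\mathcal T$ to $\mu_t$. Uniformly over permissible partitions,
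$$SSR(\mathcal T)=\sum_t\|n_t\|^2+\mathrm{dist}(\mathcal T)+O_p(v\bar n+\bar n^2/T). \tag{A.11}$$
Indeed, the fitted part of the noise has squared norm $O(\bar n^2/T)$. The residual of $\mu_t$ is a step function of size $O_p(v)$ with boundedly many pieces, which bounds the cross term.

If $k^0=0$, the error in (A.11) is $O_p(1/N)=o_p(\mathrm{pen})$, so $\hat k=0$ w.p.a.1.

Suppose that $k^0>0$. The conditions on $a$ make the error $o_p(Tv^2/\sqrt a)$. The function $\mathrm{dist}$ vanishes at the true partition and is always $O_p(Tv^2)$. If no date of $\mathcal T$ lies within $\ell\le\epsilon T$ of some true break, then $\mathrm{dist}(\mathcal T)\ge cv^2\ell$ w.p.a.1. Hence every partition with fewer than $k^0$ breaks has $\mathrm{dist}\ge cTv^2$.

It follows that $\mathrm{pen}$ dominates the error and is $o_p(Tv^2)$. Thus $\hat k=k^0$ w.p.a.1. The same lower bound gives $\hat T_j-T_j^0=o_p(T)$. The fitted segment means are therefore within $o_p(v)$ of the true values of $\mu_t$.

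*Step 4: the rate.* Hold the fitted means and the other dates fixed, and move date $j$ from $T_j^0$ to $T_j^0+\ell$. For $|\ell|\le cT$ with $c$ small, this is permissible w.p.a.1. Let $I_\ell$ contain the reassigned periods. The sum of squares changes by
$$C_j(\ell)=|\ell|\,\Delta_j'\Sigma_w\Delta_j(1+o_p(1))+2\,\mathrm{sgn}(\ell)\big(\Sigma_w^{1/2}\Delta_j+o_p(v)\big)'\sum_{t\in I_\ell}n_t,$$
uniformly in $\ell$. The value $\hat\ell=\hat T_j-T_j^0$ minimizes $C_j$, and $C_j(0)=0$. So w.p.a.1 either $\hat\ell=0$ or $\|\sum_{t\in I_{\hat\ell}}n_t\|\ge cv|\hat\ell|$.

Apply (A.10) to the anchored intervals of lengths $2^h\ell_0$, $h=0,1,\dots$, truncated at the ends of the sample. The variables $\vartheta_h$ in the definition of $\lesssim$ have a bounded positive moment, so a union bound gives $\sup_h2^{-h/8}\vartheta_h=O_p(1)$. Therefore
$$\sup_{|\ell|\ge\ell_0}\frac1{v|\ell|}\Big\|\sum_{t\in I_\ell}n_t\Big\|=O_p\big((Nv^2\ell_0)^{-1/2}+\varrho\big),$$
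uniformly in the choice of the integer $\ell_0\ge1$. Take $\ell_0=\lceil A/(Nv^2)\rceil$ with $A$ large. With probability arbitrarily close to one, $|\hat\ell|\le\ell_0-1<A/(Nv^2)$. This proves Theorem 3.3.

*Step 5: the limit distribution.* Let $Nv^2\to0$ and put
$$\ell_*=\frac{\Delta_j'\Phi\Delta_j}{N(\Delta_j'\Sigma_w\Delta_j)^2}.$$
Then $\ell_*\to\infty$ and $\ell_*=o(T)$. Since $\sqrt Nv\log\ell_*\to0$, (A.10) shows that the sums of $\mathrm{rem}_t$ over $|\ell|\le A\ell_*$ are $o_p(\sqrt{\ell_*/N})$.

Assumptions 2.5 and 3.1(2) give $(N/|I|)\mathrm{Var}(\sum_{t\in I}\zeta_t)\to\Phi$ whenever $|I|\to\infty$. The central limit and tightness arguments of Section A.3 then yield
$$\frac{C_j(\lfloor s\ell_*\rfloor)}{2\ell_*\Delta_j'\Sigma_w\Delta_j}\Rightarrow\frac{|s|}2-\mathbb B(s)$$
on compact sets. The limit has an almost surely unique minimizer, and $\hat\ell/\ell_*$ is tight by Step 4. The argmax theorem proves Theorem 3.4.

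For Corollary 3.1, the estimated regimes coincide with the true ones w.p.a.1. Within each regime, (A.7) and (A.8) hold with $v=0$. The $k^0+1$ statistics therefore converge jointly to functionals of disjoint increments of one Brownian motion. These limits are independent copies of $\sup Q(1)$. ∎
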